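\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{main}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{dfn}{Definition}

\newcommand{\ep}{\varepsilon}
\newcommand{\M}{\mathbb{M}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\nl}{\mathrm{nl}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Ext}{\mathrm{Ext}}

\begin{document}

\title[Random twists and large cusps]{Random twists and large cusps:\\ short proofs of hyperbolization for random 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K32, 30F60, 20P05}

\begin{abstract}
Feller, Sisto and Viaggi proved, without Ricci flow, that a random Heegaard splitting is hyperbolic and has a uniform bilipschitz model. We give a short proof. The random walk contains independent uniformly distributed Dehn twists, so the splitting is a random Dehn filling of an explicit cusped manifold, and only boundedly many twist exponents give a short slope.

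We also give a short proof of their criterion for a curve on a Heegaard surface to be a short geodesic. Neither proof uses the model manifolds of Minsky and Brock, Canary and Minsky, or limits of Kleinian groups.
\end{abstract}

\maketitle

\section{Introduction}

Fix a handlebody $H$ of genus $g\ge2$ with boundary $\Sigma$. A mapping class $f\in\Mod(\Sigma)$ determines a closed 3-manifold, the \emph{Heegaard splitting}
\[
M_f=H\cup_fH.
\]
Let $\mu$ be a probability measure on $\Mod(\Sigma)$ whose support is finite and generates $\Mod(\Sigma)$ as a semigroup, for example a finite symmetric generating set. Let $f_n=s_1\cdots s_n$ be the random walk driven by $\mu$. Following Dunfield and Thurston \cite{DT06}, we call $M_{f_n}$ a \emph{random 3-manifold}.

Maher \cite{Mah10} showed that the Hempel distance of $M_{f_n}$ grows linearly. By work of Hempel \cite{Hem01} and Perelman, it follows that $M_{f_n}$ is hyperbolic with asymptotic probability~1. Feller, Sisto and Viaggi \cite{FSV25} removed the Ricci flow from this argument and obtained a description of the metric. The goal of this article is to give short proofs of their two main results, Theorems 5 and 6 of the arXiv version of \cite{FSV25}. The two proofs are independent of each other.

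\subsection*{Uniform models for random 3-manifolds}
For pants decompositions $P,R$ of $\Sigma$, let $Q(P,R)$ be the hyperbolic structure on $\Sigma\times\mathbb R$ that is maximally cusped at $P$ and $R$. Fix a Margulis constant $\eta_3$ and a point $o$ of Teichm\"uller space $\T$. Let $L>0$ be the drift of the walk on $\T$, and let $\tau_n$ be the segment $[o,f_no]$ parametrized by arc length. Let $\Upsilon:\T\to\C$ send a surface to a shortest curve, viewed in the curve graph.

\begin{main}\label{models}
Fix $K>1$ and $0<\ep<1/2$. With asymptotic probability $1$ there are pants decompositions $P_n,R_n$ of $\Sigma$ such that the following hold.
\begin{enumerate}[\rm(a)]
\item $M_{f_n}$ has a hyperbolic metric, and a tubular neighborhood of the Heegaard surface is $K$-bilipschitz to the $\eta_3$-non-cuspidal part of the convex core of $Q(P_n,R_n)$.
\item Every curve of $P_n$ is within distance $1$ of $\Upsilon\tau_n[\ep Ln,2\ep Ln]$, and every curve of $R_n$ is within distance $1$ of $\Upsilon\tau_n[(1-2\ep)Ln,(1-\ep)Ln]$.
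\end{enumerate}
In particular, $M_{f_n}$ has a hyperbolic metric $K$-bilipschitz to an $\ep$-model metric.
\end{main}

This is the precise form of the theorem, as given in \cite[Section 7]{FSV25}. An \emph{$\ep$-model metric} comes with a decomposition $H_1\cup\Omega_1\cup Q\cup\Omega_2\cup H_2$ into two handlebodies and three copies of $\Sigma\times[0,1]$. Its curvature lies in $(-1-\ep,-1+\ep)$ and equals $-1$ outside $\Omega_1\cup\Omega_2$, and $Q$ embeds almost isometrically in a complete hyperbolic $\Sigma\times\mathbb R$. The last sentence of the theorem follows from (a) with $K$ close to $1$: take the hyperbolic metric itself, let $Q$ be the given neighborhood, and let $\Omega_1,\Omega_2$ be collars of its boundary. The proof also shows that all of $M_{f_n}$, outside $6g-6$ Margulis tubes, is $K$-bilipschitz to an explicit gluing of three maximally cusped convex cores with the cusps removed.

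The idea is the following. As in \cite{FSV25}, which builds on Brock and Dunfield \cite{BD15}, we glue maximally cusped pieces and then perform Dehn filling. The difficulty is to show that the filling slopes are long. In \cite{FSV25} this is done by identifying geometric limits of handlebodies, with the help of the Ending Lamination Theorem. We avoid estimating any particular slope. We write
\[
f_n=a\,T\,b\,T'c,
\]
where $T,T'$ are multitwists whose exponents are uniform in $\{1,\dots,N\}$ and independent of $a,b,c$. The drilled manifold does not depend on the exponents. Whatever its cusp shapes are, only boundedly many exponents give a short slope. So the filling succeeds with probability $1-O(1/N)$.

Counting short slopes in this way is familiar from the bounds on exceptional fillings, as in \cite{HK05}. Splitting a prescribed measure off a convolution power is Doeblin's classical device, which Gou\"ezel \cite{Gou22} used for random walks on hyperbolic spaces. Feller, Sisto and Viaggi \cite{FSV23} treat the case where $f$ is itself a power of a Dehn twist, by estimating the cusp shape. Hamenst\"adt and J\"ackel \cite{HJ22} hyperbolize all splittings of large Hempel distance without Ricci flow, through a stability theory for Einstein metrics.

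\subsection*{Short curves on Heegaard surfaces}
The second result is deterministic. Let $M=H^-\cup_\Sigma H^+$ be a Heegaard splitting with disk sets $\D^\pm$.

\begin{main}\label{short}
There is $C_\Sigma>0$, depending only on $g$, with the following property. Let $\gamma\subset\Sigma$ be a non-separating simple closed curve with complement $W$. Suppose that $(H^-,\gamma)$ and $(H^+,\gamma)$ are pared acylindrical and that $d_W(\D^-,\D^+)\ge C_\Sigma$. Then $M$ has a hyperbolic metric in which $\gamma$ is a geodesic of length
\[
\ell_M(\gamma)\le C_\Sigma/d_W(\D^-,\D^+).
\]
\end{main}

The proof in \cite{FSV25}, and that of the sharper two-sided estimates in \cite{FSV24}, use the model manifolds of Minsky and Brock, Canary and Minsky. We instead count horoballs. We find a path of short arcs in $W$ from $\D^-$ to $\D^+$, and each arc uses up a definite amount of the area of the cusp of $M-\gamma$. This is the method of Futer and Schleimer \cite{FS14} for fibered and quasi-Fuchsian manifolds. We replace their sweepouts by paths in Penner's coordinates \cite{Pen87}. To reach the disk sets we use, as in \cite{FSV25}, a case of Thurston's Uniform Injectivity \cite{Thu86}, which we prove directly.

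\subsection*{Overview}
Section \ref{prelim} states the results that we quote. None of them depends on Perelman's work, and we use no result of \cite{FSV25,FSV23,FSV24}. Part \ref{partmodels} proves Theorem \ref{models} and Part \ref{partshort} proves Theorem \ref{short}.

\section{Preliminaries}\label{prelim}

Let $\D\subset\C$ be the set of curves that bound disks in $H$. We glue so that the disk sets of $M_f$ are $\D$ and $f\D$. The distance $d_\C$ between two sets of curves is the least distance between their elements. The \emph{$\eta$-thin part} of a hyperbolic manifold consists of the points that lie on an essential loop shorter than $\eta$.

\subsection{Hyperbolization}
We use two cases of Thurston's theorem for Haken manifolds \cite{Kap01}. In the form below, the second is the case of bending angles $\pi$ in \cite[Th\'eor\`eme 2]{BO04}.

\begin{thm}\label{haken}
\begin{enumerate}[\rm(i)]
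\item Let $E$ be a compact orientable irreducible 3-manifold bounded by a torus. If $\pi_1E$ is not virtually abelian and all its $\mathbb Z^2$ subgroups are peripheral, then ${\rm int}(E)$ has a complete hyperbolic metric of finite volume.
\item Let $Z$ be $H$ or $\Sigma\times[0,1]$, and let $P$ be a pants decomposition of $\partial Z$. Suppose that $P$ meets every essential disk at least three times, and meets every essential annulus and M\"obius band. Then ${\rm int}(Z)$ has a hyperbolic structure maximally cusped at $P$, whose convex core is homeomorphic to $Z-P$ and has totally geodesic boundary.
\end{enumerate}
\end{thm}

\subsection{Filling and drilling}
The \emph{normalized length} $\nl(m)$ of a slope $m$ on a cusp torus is its flat length after the torus is scaled to have area $1$.

\begin{thm}\label{fill}
Let $\Gamma$ be a link in a closed orientable 3-manifold $M$, with meridians $m_i$. Suppose that $\M=M-\Gamma$ is complete hyperbolic of finite volume, and define $\nl(\Gamma)$ by $\nl(\Gamma)^{-2}=\sum_i\nl(m_i)^{-2}$.
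\begin{enumerate}[\rm(i)]
\item {\rm(\cite{HK05,HK08}, \cite[Corollary 6.13]{FPS22})} If $\nl(\Gamma)\ge7.823$, then $M$ has a hyperbolic metric in which $\Gamma$ is geodesic, with total length less than $2\pi/(\nl(\Gamma)^2-28.78)$.
\item {\rm(\cite[Theorem 6.2]{BB04})} Let $K>1$ and let $\eta$ be a Margulis constant. If this length is below a constant depending only on $K$ and $\eta$, then the inclusion is isotopic to a $K$-bilipschitz diffeomorphism from $\M$ minus its $\eta$-thin cusps to $M$ minus the $\eta$-thin tubes about $\Gamma$.
\end{enumerate}
\end{thm}

\subsection{Teichm\"uller geodesics}
Let $t_\alpha$ be the Dehn twist about a curve $\alpha$, and let $d_\alpha$ be the distance between annular projections. Rafi proved that $d_\alpha(X,Y)$ is bounded in terms of $g$ if $\alpha$ has length greater than $1$ on every surface of the Teichm\"uller segment $[X,Y]$; see \cite[Proposition 3.7]{Raf07} and \cite[Section 2]{DDM14}. Since $d_\alpha(t_\alpha^jY,t_\alpha^kY)=|j-k|+O(1)$ by \cite{MM00}, the triangle inequality gives the following.

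\begin{lem}\label{twist}
There is $A=A(g)$ such that, for all $X,Y\in\T$ and every curve $\alpha$, there are at most $A$ integers $k$ for which $\alpha$ has length greater than $1$ along all of $[X,t_\alpha^kY]$.
\end{lem}

Extremal length satisfies $\Ext_X(\beta)\le e^{2d_\T(X,Y)}\Ext_Y(\beta)$ and $\ell_X(\beta)^2\le4\pi(g-1)\Ext_X(\beta)$. By \cite{Mas85}, $\ell_Y(\beta)\le1$ implies $\Ext_Y(\beta)\le1$. Hence
\begin{equation}\label{far}
\ell_Y(\beta)\le1\quad\Longrightarrow\quad d_\T(X,Y)\ge\log\ell_X(\beta)-O(1).
\end{equation}

\subsection{Random walks}
\begin{thm}\label{walk}
The following limits hold in probability.
\begin{enumerate}[\rm(i)]
\item {\rm(Maher \cite[Theorem 1.1]{Mah10})} $d_\C(\D,f_n\D)\to\infty$.
\item {\rm(Karlsson \cite{Kar14}, see also the introduction of \cite{Hor18})} For every curve $\beta$, both $\frac1n\log\ell_o(f_n\beta)$ and $\frac1n\log\ell_o(f_n^{-1}\beta)$ converge to the drift $L=\lim\frac1nd_\T(o,f_no)$, which is positive.
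\end{enumerate}
\end{thm}

\part{Uniform models}\label{partmodels}

\section{A family of Dehn fillings}

Fix a pants decomposition $P$ of $\Sigma$. Fix also $r\ge1$ such that the identity is a product of $r$ elements of the support of $\mu$. For $k\in\mathbb Z^P$ set
\[
T_k=\prod_{\alpha\in P}t_\alpha^{\,rk_\alpha}.
\]

\begin{pro}\label{family}
For every $K>1$ there is $C=C(g,K,\eta_3)$ with the following property. Let $a,b,c\in\Mod(\Sigma)$ satisfy
\begin{equation}\label{apart}
d_\C(\D,aP)\ge3,\qquad d_\C(P,bP)\ge3,\qquad d_\C(P,c\D)\ge3.
\end{equation}
Let $k,k'$ be independent and uniform in $\{1,\dots,N\}^P$, and set $f=aT_kbT_{k'}c$. Then the following hold with probability at least $1-C/N$.
\begin{enumerate}[\rm(i)]
\item $M_f$ satisfies Theorem \ref{models}{\rm(a)} with the pants decompositions $aP$ and $aT_kbP$.
\item Each curve of $aP$ and $aT_kbP$ has length at most $1$ at some point of $[o,fo]$.
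\end{enumerate}
\end{pro}

\begin{proof}
\textbf{Step 1: The drilled manifold.}
Build $M_f$ from $H$, $\Sigma\times[0,1]$ and a second copy of $H$. Glue $(x,0)$ to $aT_k(x)$ in the first copy, and glue $(bT_{k'}c(x),1)$ to $x$ in the second. Let $\Gamma=P\times\{0\}\cup bP\times\{1\}$. On the boundary of the first handlebody, its two halves are the multicurves $aP$ and $aT_kbP$. The complement $\M=M_f-\Gamma$ is the union of the three pieces
\[
H-aP,\qquad \Sigma\times[0,1]-\Gamma,\qquad H-c^{-1}P.
\]

By \eqref{apart}, each piece satisfies the hypothesis of Theorem \ref{haken}(ii). Indeed, a disk in the first piece meets each of the $3g-3\ge3$ curves of $aP$. An essential annulus in $H$ boundary compresses to an essential disk disjoint from it, so an annulus missing $aP$ would give $d_\C(\D,aP)\le2$. An essential M\"obius band gives an essential annulus, namely the frontier of its regular neighborhood. The third piece is handled in the same way. In $\Sigma\times[0,1]$ there are no essential disks or M\"obius bands and essential annuli are vertical, so one missing $\Gamma$ would give $d_\C(P,bP)\le2$.

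The boundaries of the three convex cores consist of totally geodesic thrice-punctured spheres. These are rigid, so the cores glue to a complete hyperbolic metric of finite volume on $\M$. The middle piece is the convex core of $Q(P,bP)$, which is isometric to $Q(aP,aT_kbP)$.

\textbf{Step 2: Few slopes are short.}
The twists are supported in thin annuli about $P$. So $\M$ does not depend on $k,k'$; only the meridians do. Consider the cusp of a curve of $\Gamma$, with longitude $l$ parallel to that curve in $\Sigma$. If $j$ is the corresponding coordinate of $(k,k')$, then the meridian is $m_j=m_0+rjl$ for a suitable orientation of $l$ \cite{Lic62}. On a flat torus of area $1$, the product of the lengths of two slopes is at least their intersection number. Hence
\[
\nl(m_i)\,\nl(m_j)\ge r|i-j|\ge|i-j|.
\]
For any $\kappa>0$, at most $\kappa^2+1$ integers $j$ therefore have $\nl(m_j)<\kappa$.

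Choose $\kappa$ so large that both parts of Theorem \ref{fill} apply, with $\eta=\eta_3/4$, to any link of $6g-6$ components whose meridians have normalized length at least $\kappa$. With probability at least $1-(6g-6)(\kappa^2+1)/N$, the manifold $M_f$ is then hyperbolic, and outside the tubes about $\Gamma$ it is $K$-bilipschitz to $\M$ minus its $\eta_3/4$-thin cusps.

\textbf{Step 3: The middle piece.}
The $\eta_3$-non-cuspidal part of the middle piece is isotopic in $M_f$ to a tubular neighborhood of $\Sigma$. To obtain (i), we check that it avoids the $\eta_3/4$-thin cusps of $\M$. It suffices to show that every slope on a cusp torus is at least a quarter as long as $l$.

Put the cusp at $\infty$ so that a lift of an adjacent thrice-punctured sphere lies over $\mathbb R$ and is preserved by $l(z)=z+2$ and by $z\mapsto z/(2z+1)$. A translation of the cusp outside $\langle l\rangle$, or its inverse, moves this lift to the plane over $\mathbb R+iy$ with $y>0$. The map $z/(2z+1)$ sends that line to a circle of diameter $1/(4y)$ tangent to $\mathbb R$ from above. Distinct lifts do not cross, so $1/(4y)\le y$. Thus $y\ge1/2$, as required.

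\textbf{Step 4: The Teichm\"uller segment.}
Let $\alpha\in P$. The lengths of $a\alpha$ along $[o,fo]$ are those of $\alpha$ along $[a^{-1}o,T_kbT_{k'}co]$. Once all exponents other than $k_\alpha$ are fixed, this segment has the form $[X,t_\alpha^{rk_\alpha}Y]$. By Lemma \ref{twist}, (ii) fails for $a\alpha$ with probability at most $A/N$. For $aT_kb\alpha$, argue in the same way with $k'_\alpha$ and the segment $[(aT_kb)^{-1}o,T_{k'}co]$. So we may take $C=(6g-6)(\kappa^2+1+A)$.
\end{proof}

\section{The proof of Theorem \ref{models}}

We first find uniform twists inside the walk.

\begin{lem}\label{split}
For all $N\ge1$ and $\theta>0$ there are an integer $m$ and a random element $x$ with law $\mu^{*m}$ such that
\[
x=x'\,T_k\,x''
\]
on an event of probability at least $1-\theta$. Here $x',x''$ take finitely many values, and $k$ is uniform in $\{1,\dots,N\}^P$ and jointly independent of $x'$, $x''$ and the event.
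\end{lem}

\begin{proof}
Each $T_k$ is an $r$-th power, so it is a word in the support of $\mu$ of length divisible by $r$. Pad these words with the word for the identity. Then all $T_k$ with $k\in\{1,\dots,N\}^P$ lie in the support of a single power $\mu^{*q}$. If $\nu$ is the law of $T_k$ for uniform $k$, we can therefore write $\mu^{*q}=p\nu+(1-p)\nu'$, where $0<p<1$ and $\nu'$ is a probability measure.

Choose $J$ with $(1-p)^J\le\theta$ and set $m=Jq$. Toss $J$ independent coins, each showing heads with probability $p$. Replace the first head by $T_k$, every later head by an independent sample of $\nu$, and every tail by an independent sample of $\nu'$. The resulting $J$ elements are independent with law $\mu^{*q}$. Let $x$ be their product. If there is a head, let $x'$ and $x''$ be the products before and after the first one. Otherwise set $x'=x''=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{models}]
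Fix $\theta>0$. Take $C$ from Proposition \ref{family}, then $N\ge C/\theta$, and then $m$ from Lemma \ref{split}. Choose $s\in(\ep,2\ep)$ with $s<1/2$, and let $i=\lfloor sn\rfloor$. Realize the law of $f_n$ as a product
\[
f_n=u\,x\,v\,y\,w
\]
of independent walks of lengths $i$, $m$, $n-2i-2m$, $m$ and $i$, where $x$ and $y$ are given by Lemma \ref{split}. With probability at least $1-2\theta$ we have $x=x'T_kx''$ and $y=y'T_{k'}y''$, so that
\[
f_n=aT_kbT_{k'}c,\qquad a=ux',\quad b=x''vy',\quad c=y''w.
\]
Conditionally on this event and on $a,b,c$, the vectors $k,k'$ are independent and uniform.

Let $F$ be the set of curves that occur in $z^{\pm1}P$ for some possible value $z$ of $x',x'',y',y''$. It is finite and independent of $n$, so it lies a bounded distance from $\D$. Up to an additive constant, the three distances in \eqref{apart} are therefore at least $d_\C(\D,u\D)$, $d_\C(\D,v\D)$ and $d_\C(\D,w\D)$. By Theorem \ref{walk}(i), condition \eqref{apart} holds with asymptotic probability $1$. So, with probability at least $1-3\theta-o(1)$, both conclusions of Proposition \ref{family} hold for
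\[
P_n=aP=u(x'P),\qquad R_n=aT_kbP=uxv(y'P).
\]
The first conclusion is (a).

For (b), let $\beta$ be a curve of $P_n$. Then $\beta=u\beta_0$ with $\beta_0\in F$, and $f_n^{-1}\beta=(xvyw)^{-1}\beta_0$. Apply Theorem \ref{walk}(ii) to the finitely many curves of $F$. With errors that are $o(n)$ in probability, it gives
\[
\log\ell_o(\beta)=sLn+o(n),\qquad \log\ell_{f_no}(\beta)=(1-s)Ln+o(n).
\]
The second conclusion of Proposition \ref{family} gives a time $t$ with $\ell_{\tau_n(t)}(\beta)\le1$. By \eqref{far},
\[
t\ge sLn-o(n),\qquad d_\T(o,f_no)-t\ge(1-s)Ln-o(n).
\]
Since $d_\T(o,f_no)=Ln+o(n)$, we get $t=sLn+o(n)$, which lies in $[\ep Ln,2\ep Ln]$ with asymptotic probability $1$. Geodesics of length at most $1$ do not cross, so $d_\C(\beta,\Upsilon\tau_n(t))\le1$. For a curve of $R_n$, the same argument with $uxv$ in place of $u$ gives $t=(1-s)Ln+o(n)$.

Thus (a) and (b) hold with probability at least $1-3\theta-o(1)$, and $\theta$ is arbitrary.
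\end{proof}

\part{Short curves}\label{partshort}

\section{The topology of the drilled splitting}

Let $U\subset\Sigma$ be an annular neighborhood of $\gamma$, and from now on write $W=\Sigma-{\rm int}(U)$. Pared acylindricity enters only through the following two properties.
\begin{itemize}
\item $W$ is $\pi_1$-injective in $H^\pm$.
\item Every $\pi_1$-injective map of an annulus into $H^\pm$ with boundary in $W$ is homotopic, as a map of pairs, into $W$ or into $U$.
\end{itemize}

Let $E\subset M$ be the exterior of $\gamma$. The surface $W$ cuts $E$ into copies of $H^-$ and $H^+$, in which the two halves of $\partial E$ play the role of $U$. So $E$ is irreducible and
\[
G:=\pi_1E=\pi_1H^-*_{\pi_1W}\pi_1H^+.
\]
Call the lifts of $W$ to the universal cover $\widetilde E$ \emph{sheets}. They are the edges of the Bass--Serre tree, whose vertices are the lifts of $H^\pm$. For a component $O$ of $\partial\widetilde E$, let $l_O\in\Stab(O)$ be the longitude, that is, the element given by $\partial W$. It generates the stabilizer of every boundary line of a sheet that lies on $O$. In particular it preserves every sheet that meets $O$.

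\begin{lem}\label{sheets}
\begin{enumerate}[\rm(i)]
\item A sheet meets each $O$ in at most one line.
\item If $\sigma\in G-\{1\}$ preserves two distinct sheets, then $\sigma\in\langle l_O\rangle$ for exactly one $O$, and every sheet preserved by $\sigma$ meets $O$.
\item $\M=M-\gamma$ has a complete hyperbolic metric of finite volume.
\item If two distinct sheets meet $O$, then their stabilizers intersect in $\langle l_O\rangle$. In particular, no other component of $\partial\widetilde E$ meets both.
\end{enumerate}
\end{lem}

\begin{proof}
As $\chi(W)<0$, a non-trivial element of $\pi_1W$ preserves at most one boundary line of $\widetilde W$. Applied to $l_O$, this gives (i).

For (ii), the sheets preserved by $\sigma$ form a subtree. Two adjacent ones determine a $\pi_1$-injective annulus in $H^\pm$ that is not homotopic into $W$. It is therefore homotopic into $U$. So the two sheets have $\sigma$-invariant boundary lines on a common component $O$, and $\sigma\in\langle l_O\rangle$. Each sheet has at most one $\sigma$-invariant boundary line, so $O$ is the same throughout the subtree. If also $\sigma\in\langle l_{O'}\rangle$, then a sheet meeting $O'$ has its invariant line on $O'$, so $O'=O$.

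For (iii), a subgroup $\mathbb Z^2<G$ fixes no vertex of the tree, because the vertex groups are free. So it acts by translations on a line, and some $\sigma\ne1$ in it fixes that line. The subgroup centralizes $\sigma$, so it preserves the unique component $O$ given by (ii). Hence it is peripheral, and Theorem \ref{haken}(i) applies.

The components $O$ now correspond to the parabolic fixed points of $G<{\rm PSL}_2(\mathbb C)$. By (ii), each non-trivial element of the intersection in (iv) is a power of some $l_{O'}$. A group of parabolics has a common fixed point, so $O'=O$.
\end{proof}

\section{Large cusp area}

At the parabolic point of each $O$ place the horoball $B_O\subset\HH^3$ on whose boundary $l_O$ translates by $1$. By Shimizu's lemma these horoballs have disjoint interiors. Let $h$ be the area of the corresponding cusp torus.

Let $\pi_W$ be subsurface projection to the curve graph of $W$, and write $d_W(\cdot,\cdot)$ for the diameter of the union of two projections. We set
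\[
d_W(\D^-,\D^+)=\sup\{d_W(\delta^-,\delta^+):\delta^\pm\in\D^\pm\}.
\]
This is at least the distance between $\pi_W(\D^-)$ and $\pi_W(\D^+)$, and at least half the diameter of their union. So Theorem \ref{short} follows for either of those conventions as well. Our goal is the following.

\begin{pro}\label{area}
There is $C=C(g)$ such that $d_W(\D^-,\D^+)\le Ch$.
\end{pro}

\subsection{Lambda lengths}
For horoballs at signed distance $d$, set $\lambda=e^{d/2}$, with $\lambda=0$ if their centers agree. If they have centers $z,z'\in\mathbb C$ and Euclidean diameters $D,D'$, then
\begin{equation}\label{lambda}
\lambda=|z-z'|/\sqrt{DD'}.
\end{equation}
Write $\lambda_{ij}=\lambda(B_i,B_j)$. The geodesics from the center of $B_2$ to the centers of $B_1$ and $B_3$ cross $\partial B_2$ at flat distance
\begin{equation}\label{corner}
\lambda_{13}/(\lambda_{12}\lambda_{23}).
\end{equation}
By \eqref{lambda} we also have Ptolemy's inequality $\lambda_{13}\lambda_{24}\le\lambda_{12}\lambda_{34}+\lambda_{14}\lambda_{23}$. It is an equality for the consecutive vertices of an ideal quadrilateral in $\HH^2$.

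Fix a sheet $S_0$ with stabilizer $\pi_1W$. An \emph{arc} is a $\pi_1W$-orbit of unordered pairs of distinct boundary lines of $S_0$, that is, a homotopy class of essential proper paths in $W$, not necessarily simple. By Lemma \ref{sheets}(i), an arc $e$ gives a pair of distinct horoballs $B_O,B_{O'}$, and so a number $\lambda_\M(e)\ge1$.

A \emph{decorated surface} $X$ is a marked complete hyperbolic structure of finite area on ${\rm int}(W)$ with a horocycle about each of the two punctures. It assigns a number $\lambda_X(e)$ to each arc. The values on the edges of an ideal triangulation $\Delta$ are global coordinates on the space of decorated surfaces, and range over all positive numbers \cite{Pen87}. Let $X_\Delta$ be the surface whose coordinates are the values of $\lambda_\M$. Mapping each triangle isometrically to the corresponding ideal triangle in $\HH^3$, so that the horoballs match, gives an equivariant $1$-Lipschitz map $\widetilde X_\Delta\to\HH^3$. This is the pleated surface of $\Delta$.

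\begin{dfn}[Dominating]
A decorated surface $X$ is \emph{dominating} if $\lambda_X(e)\ge\lambda_\M(e)$ for every arc $e$, and both horocycles have length at least $1$.
\end{dfn}

\begin{lem}\label{path}
Any two surfaces $X_\Delta$ and $X_{\Delta'}$ are joined by a path of dominating surfaces.
\end{lem}

\begin{proof}
Flips connect all ideal triangulations \cite{Hat91}, so we may assume that $\Delta'$ comes from $\Delta$ by replacing a diagonal $e$ with $e'$. Keep the coordinates of the common edges fixed. Then the product $\lambda_X(e)\lambda_X(e')$ is a constant, which is at least $\lambda_\M(e)\lambda_\M(e')$ by Ptolemy's inequality. Increase $\lambda_X(e)$ from $\lambda_\M(e)$ until $\lambda_X(e')=\lambda_\M(e')$. Along this path from $X_\Delta$ to $X_{\Delta'}$ we have $\lambda_X=\lambda_\M$ on the common edges and $\lambda_X\ge\lambda_\M$ on both diagonals. We show that such an $X$ is dominating.

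In the hyperboloid model a horoball is a light-like vector $v$. The signed distance from a point $x$ to it is $\log(-\langle x,v\rangle)$, and $-\langle v,w\rangle=2\lambda(v,w)^2$. For a horoball $v$ of $\widetilde X$, let $v'$ be the corresponding horoball of $\HH^3$. A point on a lifted common edge from $v$ to $w$ has the form $x=\alpha v+\beta w$ with $\alpha,\beta>0$. Set $x'=\alpha v'+\beta w'$, which is a point of $\HH^3$ because $\langle v,w\rangle=\langle v',w'\rangle$.

The common edges cut $\widetilde X$ into triangles and quadrilaterals. Any two vertices of one such polygon satisfy $-\langle v',w'\rangle\le-\langle v,w\rangle$. By bilinearity, $x\mapsto x'$ does not increase the distance between two points on the boundary of the polygon, nor the signed distance from such a point to a horoball at a vertex. Now the geodesic of any arc is either a side or a diagonal of a polygon, or it crosses the common edges in finitely many points. Summing along it and using the triangle inequality in $\HH^3$ gives $\lambda_\M\le\lambda_X$.

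Finally, let $v$ be a horoball of $\widetilde X$ with stabilizer $\langle l\rangle$, and let $w$ be joined to $v$ by a common edge. By \eqref{corner}, the horocycle at $v$ has length
\[
\frac{\lambda_X(w,lw)}{\lambda_X(v,w)^2}\ge\frac{\lambda_\M(w,lw)}{\lambda_\M(v,w)^2}=1.\qedhere
\]
\end{proof}

\subsection{Disks contain short arcs}
Every $\delta\in\D^\pm$ crosses $\gamma$, since $W$ is $\pi_1$-injective. Put $\delta$ in minimal position, so that $\delta\cap W$ consists of disjoint essential arcs.

\begin{lem}\label{disk}
There is $\Lambda_0=\Lambda_0(g)$ such that, for every $\delta\in\D^\pm$, some arc $e$ of $\delta\cap W$ has $\lambda_\M(e)\le\Lambda_0$.
\end{lem}

\begin{proof}
Extend the classes of these arcs to an ideal triangulation $\Delta$, and let $X=X_\Delta$. The curve $\delta$ is null-homotopic in the copy of $H^\pm$ in $E$. It therefore lifts to a closed curve that runs alternately through sheets and across components of $\partial\widetilde E$. Straightening gives a closed ideal polygon in $\HH^3$, with a horoball $B_O$ at each vertex. By Lemma \ref{sheets}(i), the two sides at a vertex come from distinct sheets.

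\textbf{Claim.} There is $t_0=t_0(g)>0$ such that the two sides at any vertex cross $\partial B_O$ at flat distance at least $t_0$.

Assume the claim. Choose upper half-space coordinates in which no vertex is $\infty$. Let $B_2$ be a horoball of the polygon with least diameter, and let $B_1,B_3$ be its neighbors; this choice is also used in \cite{FSV23}. By \eqref{lambda} we have $\lambda_{13}\le\lambda_{12}+\lambda_{23}$. So \eqref{corner} gives $t_0\le1/\lambda_{12}+1/\lambda_{23}$, and the lemma holds with $\Lambda_0=2/t_0$.

\emph{Proof of the claim.} Fix a Margulis constant $\eta<1/2$. There is $\rho=\rho(g)\in(0,\eta/2)$ such that a $\pi_1$-injective pleated surface homeomorphic to ${\rm int}(W)$ maps only points of its $\eta/2$-thin part into the $2\rho$-thin part of $\M$ \cite[Lemma 3.1]{Min00}. By an area count, the $\rho$-thick part of $X$ is covered by at most $m=m(g)$ sets of diameter less than $\rho/4$. Set $t_0=\rho e^{-m^2}/4$.

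Normalize so that $B_O$ is the horoball above height $1$ and $l=l_O$ is $z\mapsto z+1$. The two sides are vertical lines $p_j(s)=(z_j,e^{-s})$, for $j=1,2$. Let $S_j$ be the corresponding sheet and $F_j$ its stabilizer, so that $F_1\cap F_2=\langle l\rangle$ by Lemma \ref{sheets}(iv). The line $p_j$ lies on the $F_j$-equivariant lift of the pleated surface, so $p_j(s)$ determines a point $x_j(s)\in X$. Suppose that $|z_1-z_2|<t_0$. Then
\[
d(p_1(s),p_2(s))<\rho/4\qquad\text{for }0\le s\le m^2.
\]

We first show that, for these $s$, no element of $G-\{1\}$ moves $p_1(s)$ or $p_2(s)$ by less than $\rho$. Such an element would move both by less than $2\rho$. By the choice of $\rho$, there would be $\sigma_j\in F_j-\{1\}$ moving $p_j(s)$ by less than $\eta/2$. Both $\sigma_j$ then move $p_1(s)$ by less than $\eta$, so they commute. Non-trivial powers of $l$ move $p_1(s)$ by more than $1/2$, so $\sigma_1\notin F_2$ and $\sigma_2\notin F_1$. Thus $\sigma_1$ preserves the distinct sheets $S_1$ and $\sigma_2S_1$. By Lemma \ref{sheets}(ii), it is a power of some $l_{O_1}$. Likewise $\sigma_2$ is a power of some $l_{O_2}$, where $O_2$ meets $S_2$. Commuting parabolics have the same fixed point, so $O_1=O_2$. Then $\sigma_1\in F_2$, a contradiction.

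It follows that the points $x_j(s)$ lie in the $\rho$-thick part of $X$. By the pigeonhole principle there are integers $0\le s<s'\le m^2$ with $d_X(x_j(s),x_j(s'))<\rho/4$ for both $j$. So there are $\sigma_j\in F_j$ with $d(\sigma_jp_j(s),p_j(s'))<\rho/4$. The triangle inequality gives $d(\sigma_1p_1(s),\sigma_2p_1(s))<\rho$. By the previous paragraph, $\sigma_1=\sigma_2\in F_1\cap F_2=\langle l\rangle$. But then $\sigma_1$ preserves height, so $d(\sigma_1p_1(s),p_1(s'))\ge s'-s\ge1$. This contradiction proves the claim.
\end{proof}

\subsection{Counting short arcs}
\begin{proof}[Proof of Proposition \ref{area}]
Let $\Lambda=\max\{\Lambda_0,2\pi(g-1)\}$, and let $\mathcal S$ be the set of simple arcs with $\lambda_\M\le\Lambda$. Call a simple arc \emph{short} on a dominating surface $X$ if $\lambda_X\le\Lambda$. Such an arc belongs to $\mathcal S$.

\textbf{Step 1: $|\mathcal S|\le2\Lambda^4h$.} For $e\in\mathcal S$, use $G$ to move one of its two horoballs to the horoball above height $1$. The other then has diameter at least $\Lambda^{-2}$. Its center gives a point of the cusp torus $\mathbb C/\Stab(\infty)$. If two arcs give the same point, some $\sigma\in G$ carries the first pair of horoballs to the second. Then $S_0$ and $\sigma S_0$ meet two common components of $\partial\widetilde E$. By Lemma \ref{sheets}(iv) we get $\sigma\in\pi_1W$, so the arcs are equal. By \eqref{lambda}, disjoint horoballs of diameter at least $\Lambda^{-2}$ have centers at least $\Lambda^{-2}$ apart. So the open disks of radius $\Lambda^{-2}/2$ about our points embed disjointly in the torus, and $|\mathcal S|\,\pi\Lambda^{-4}/4\le h$.

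\textbf{Step 2: Every dominating $X$ has a short arc.} Since $\lambda_X\ge1$ on all arcs, the two horocycles bound embedded cusps with disjoint interiors. The area of a cusp is the length of its boundary, so each has area at least $1$, while $X$ has area $4\pi(g-1)$. Expand both cusps at unit speed until a tangency first occurs, at time $t$. Then $2e^t\le4\pi(g-1)$. The geodesic through the point of tangency is a simple arc with $\lambda_X=e^t\le\Lambda$.

\textbf{Step 3: Two short arcs $e,e'$ on a dominating $X$ have $d_W(e,e')\le C_0(g)$.} The curves of $\pi_W(e)$ are homotopic to concatenations of at most two copies of the part of $e$ between the horocycles with segments of the horocycles. These have total length at most $4\log\Lambda+4\pi(g-1)$, and the same holds for $e'$. By the collar lemma, curves of bounded length have bounded intersection number, hence bounded distance in the curve graph of $W$.

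\textbf{Step 4: Conclusion.} Let $\delta^\pm\in\D^\pm$, and let $e^\pm$ be the arcs given by Lemma \ref{disk}. Choose triangulations $\Delta^\pm$ containing $e^\pm$, so that $e^\pm$ is short on $X_{\Delta^\pm}$. Join these surfaces by a path $(X_t)_{t\in[0,1]}$ as in Lemma \ref{path}. The sets
\[
I_e=\{t: e\text{ is short on }X_t\},\qquad e\in\mathcal S,
\]
form a finite closed cover of $[0,1]$, by Steps 1 and 2. As $[0,1]$ is connected, there is a sequence of distinct arcs of $\mathcal S$ from $e^-$ to $e^+$ in which consecutive arcs are short on a common $X_t$. By Step 3, $d_W(e^-,e^+)\le C_0|\mathcal S|$. The projections $\pi_W(\delta^\pm)$ contain $\pi_W(e^\pm)$ and have uniformly bounded diameter \cite[Section 2]{MM00}. Since $|\mathcal S|\ge1$, Step 1 now gives $d_W(\delta^-,\delta^+)\le Ch$.
\end{proof}

\subsection{The proof of Theorem \ref{short}}
Take $C$ from Proposition \ref{area} and set $C_\Sigma=64C$. Then $h\ge d_W(\D^-,\D^+)/C\ge64$. The longitude has length $1$ and, together with the meridian $m$, spans a parallelogram of area $h$. So $m$ has length at least $h$, and $\nl(m)^2\ge h\ge64$. By Theorem \ref{fill}(i), $M$ has a hyperbolic metric in which $\gamma$ is a geodesic, and
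\[
\ell_M(\gamma)<\frac{2\pi}{h-28.78}\le\frac{4\pi}{h}\le\frac{C_\Sigma}{d_W(\D^-,\D^+)}.
\]
This proves the theorem.\qed

\end{document}
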